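\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

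\title[2D incompressible elastodynamics with defects]{Global existence and scattering for 2D incompressible elastodynamics with incompatible, non-localized data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global existence for 2D incompressible Hookean elastodynamics with initial data that are small in $H^3$ and need not satisfy the compatibility constraints. No weight is placed on the velocity or on the deformation. We ask only that the defect, which measures the failure of the constraints, be small, one derivative smoother, and integrable along lines in a quantitative sense. The highest Sobolev norm stays bounded, and the solution scatters to the sum of a residually stressed steady state and a free wave. The decay exponent required of the defect is sharp for the dispersive estimate that we prove. The proof combines multiplier identities at the top order with bilinear estimates for flat waves, which we transfer to the curved background with a loss of slightly more than half a derivative.
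\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We study the long time behavior of small solutions of incompressible Hookean elastodynamics on $\R^2$,
\begin{equation}\label{system}
\left\{\begin{array}{l}
\p_t v+v\cdot\nabla v+\nabla p=\nabla\cdot(FF^\top),\qquad \nabla\cdot v=0,\\
\p_t F+v\cdot\nabla F=\nabla v\,F,\qquad (v,F)|_{t=0}=(v_0,F_0).
\end{array}\right.
\end{equation}
Here $v$ is the velocity, $F=I+G$ is the deformation tensor, and the divergence of a matrix is taken row by row. If the body has been deformed incompressibly out of a stress-free configuration, then
\begin{equation}\label{constraints}
\nabla\cdot F^\top=0,\qquad \det F=1.
\end{equation}

Wang \cite{Wang} uses the first identity to write the columns of $G$ as $\nabla^\perp G_1$ and $\nabla^\perp G_2$. The second then reads
\[
\p_1G_2-\p_2G_1=\{G_2,G_1\},\qquad\text{where }\{f,g\}:=\p_1f\p_2g-\p_2f\p_1g.
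\]
His main theorem gives global existence for data that satisfy this constraint and are small in a weighted space with $300$ derivatives. We remove both identities in \eqref{constraints}, keep a weight only on the amount by which they fail, and work with three derivatives.

\subsection{Defects and steady states}
Let $\QQ=\nabla\Delta^{-1}\dv$ and $\PP=I-\QQ$, acting on matrices column by column. The \emph{defect} of $F=I+G$ is
\[
d(G):=(\det F-1,\ \QQ G).
\]
It vanishes exactly when \eqref{constraints} holds. Both $\det F$ and $\nabla\cdot F^\top$ are transported by $v$. A solution with nonzero defect therefore cannot return to $(0,I)$. Its natural limit is $(0,F_*)$, where $F_*$ is a \emph{steady state}:
\[
\nabla\cdot(F_*F_*^\top)=\nabla p_*\quad\text{for some }p_*.
\]
Such states describe residually stressed bodies; see \cite{KOS} for background.

\subsection{Statement of the main result}
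Let $B_n$ be the unit disc centered at $n\in\mathbb Z^2$. For $2\le q\le\infty$ and $\gamma\ge0$ we measure defects in the norm
\[
\|f\|_{\cD^m}:=\|f\|_{H^m}+\big\|\jb n^\gamma\|f\|_{H^m(B_n)}\big\|_{\ell^q_n}.
\]
For $q=2$ this is equivalent to $\|\jb x^\gamma f\|_{H^m}$. For $q=\infty$ it expresses decay at the rate $|x|^{-\gamma}$. We write $\p=(\p_t,\nabla)$ and $\Box=\p_t^2-\Delta$.

\begin{thm}
Let $N\ge3$ be an integer, $2\le q\le\infty$ and $\gamma>1-1/q$. There is $\bar\epsilon>0$ with the following property. If $\nabla\cdot v_0=0$ and
\begin{equation}\label{small}
\|(v_0,G_0)\|_{H^N}+\|d(G_0)\|_{\cD^{N+1}}=\epsilon_0\le\bar\epsilon,
\end{equation}
then \eqref{system} has a unique global solution $(v,G)\in C([0,\infty);H^N)$, and
\[
\sup_{t\ge0}\|(v,G)(t)\|_{H^N}+\|v\|_{L^4_tL^\infty_x}\lesssim\epsilon_0.
\]
Moreover, there are a steady state $F_*$ and an area-preserving diffeomorphism $X_0$ with $\|(F_*-I,\nabla X_0-I)\|_{H^N}\lesssim\epsilon_0$, and a divergence-free solution of $\Box Y^+=0$ with $\p Y^+\in L^\infty_tH^N$, such that for all $s<N$
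\begin{equation}\label{scatter}
\lim_{t\to\infty}\Big(\|v\circ X-\p_tY^+\|_{H^s}+\|F\circ X-F_*-\nabla Y^+\|_{H^s}\Big)=0.
\end{equation}
Here $X$ is defined by $\p_tX=v\circ X$, $X(0)=X_0$.
\end{thm}

We deduce this from the asymptotic stability of small steady states.

\begin{theorem}\label{stability}
Let $N,q,\gamma$ be as above. Let $F_*$ be a steady state, $X_0$ an area-preserving diffeomorphism and $\nabla\cdot v_0=0$. Suppose that
\[
\epsilon:=\|F_*-I\|_{\cD^{N+1}}\quad\text{and}\quad\delta:=\|(v_0,\nabla X_0-I)\|_{H^N}
\]
are sufficiently small. Then \eqref{system} with $F_0=(\nabla X_0F_*)\circ X_0^{-1}$ has a unique global solution $(v,G)\in C([0,\infty);H^N)$. It satisfies \eqref{scatter}, and $Y(t,y)=X(t,y)-y$ obeys
\begin{equation}\label{stab}
\|\p Y\|_{L^\infty_tH^N}+\|\p Y\|_{L^4_tL^\infty_y}\lesssim\delta.
\end{equation}
\end{theorem}

By H\"older's inequality, $\gamma>1-1/q$ is the condition that makes the defect integrable along every line. This threshold cannot be lowered.

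\begin{theorem}\label{sharp}
Let $N\ge3$.
\begin{enumerate}
\item[(a)] If $2\le q\le\infty$ and $\gamma<1-1/q$, there are steady states, with $F_*-I\in C_c^\infty$ arbitrarily small in $\cD^{N+1}$, for which no constant makes \eqref{stab} true for all sufficiently small perturbations.
\item[(b)] If $q=\infty$ and $\gamma=1$, there are smooth global solutions, with $\epsilon_0$ in \eqref{small} arbitrarily small, for which \eqref{scatter} with $s=0$ fails for every choice of $F_*$, $X_0$, $Y^+$.
\end{enumerate}
\end{theorem}

\begin{remark}
The norm used in \cite{Wang} controls $\|\jb xG_0\|_{H^{150}}$, and $\QQ G_0=0$ there. Taking $q=2$ and $\gamma=1$, we see that all data that are small in that norm give global solutions, whether or not they satisfy the constraint.
\end{remark}

\begin{remark}
No pointwise decay rate can hold uniformly for unweighted data, even for free waves. The bound in $L^4_tL^\infty_x$ takes the place of the rate $t^{-1/2}$ in \cite{Wang}. Theorem \ref{sharp} concerns dispersion and scattering: we do not know whether global existence alone persists for $\gamma\le1-1/q$. We also leave open the endpoint $\gamma=1-1/q$ for finite $q$, and the case of scaling-critical regularity with nonzero defect.
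\end{remark}

\subsection{Previous results}
Under \eqref{constraints}, small localized data give global solutions in 3D by the work of Sideris and Thomases \cite{ST}. In 2D, Lei, Sideris and Zhou \cite{LSZ} obtained almost global existence. Global existence is due to Lei \cite{Lei} in Lagrangian coordinates and to Wang \cite{Wang} in Eulerian coordinates. Cai, Lei, Lin and Masmoudi \cite{CLLM} then proved estimates uniform in the viscosity, and Cai \cite{Cai} showed that the highest energy stays bounded.

Rough local solutions were constructed by Andersson and Kapitanski \cite{AK} and by H.~Zhang \cite{HZ}. The strongest global result known to us is that of Z.~Zhang and Zhou \cite{ZZ}, who need smallness only in the critical space, $(\nabla Y,\p_tY)\in\dot B^1_{2,1}$. For compatible data this asks for less regularity than our theorem. All these works assume \eqref{constraints}, which makes the Lagrangian equation a perturbation of the flat wave equation. A nonzero defect changes the principal part of the equation for all time.

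With viscosity, the constraints were removed by Zhu \cite{Zhu}; see \cite{AWW} and its references for later work. Those arguments rely on dissipation.

\subsection{The main idea of the proof}
We label the particles by their positions in the steady state. The displacement $Y$ then solves a wave equation for the stationary metric $F_*F_*^\top$, with a nonlocal pressure. Since the data are not localized, the pressure has to be controlled through space-time $L^2$ bounds for null forms. Such bounds are available for flat waves, but treating the metric as a perturbation loses a derivative. We therefore work at two levels.

At the top order we use only multiplier identities: the ghost weight of Alinhac \cite{Alinhac}, applied to null planes, and Morawetz multipliers \cite{Morawetz} centered at every point. Below the top order we compare $Y$ with flat waves, in the spaces $V^b$ of \cite{KT,HHK}. Low-high interactions are estimated by pairing plane waves with energy fluxes, an idea of Tataru \cite{Tataru}. For the other interactions we transfer bilinear estimates to $V^b$ using the restriction theorem of Wolff \cite{Wolff} and Tao \cite{Tao}, following an idea of Candy and Herr \cite{CH}.

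The difficult term couples two top-order waves with a low-frequency pressure. After an integration by parts, it tolerates any loss below $3/4$ of a derivative in each wave. Lemma \ref{half} uses the local energy bound to reduce the loss in the flat comparison from $1$ to $5/8$, and this closes the argument.

\subsection{Outline}
Section \ref{prelim} reduces the Main Theorem to two propositions. Section \ref{linear} contains the estimates for flat waves. The two propositions are proved in Sections \ref{disp} and \ref{energy}. Section \ref{asym} treats the asymptotic behavior, and Section \ref{opt} proves Theorem \ref{sharp}. The steady state is constructed in the appendix.

\section{Preliminary}\label{prelim}

\subsection{Notations}
Greek indices run over $0,1,2$, with $\p_0=\p_t$, and repeated indices are summed. Mixed norms $L^rH^s$ are taken over $[0,T]\times\R^2$, and constants do not depend on $T$. We put $\|f\|_{H^m_\kappa}=\sum_{j\le m}\|\jb y^\kappa\nabla^jf\|_{L^2}$ and $L^2_\kappa=H^0_\kappa$.

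For dyadic $\lambda$, $P_\lambda$ denotes any multiplier with symbol $\varphi(\xi/\lambda)$, $\varphi\in C_c^\infty(\R^2\setminus0)$. A \emph{Riesz operator} has a smooth symbol that is homogeneous of degree zero. Both kinds are bounded, uniformly in $\lambda$, on $L^r$ with an $A_r$ weight \cite{KW}. In particular they are bounded on $L^2_\kappa$ for $|\kappa|<1$.

In proving the Main Theorem and Theorem \ref{stability} we may enlarge $\cD^m$. If $q=\infty$, we replace $(q,\gamma)$ by $(\tilde q,1)$ with $\tilde q$ large. After decreasing $\gamma$, we can thus assume
\[
q<\infty,\qquad\gamma=1-1/q+6\eta<2-2/q,\qquad 0<\eta<1/20.
\]
Set $\sigma=\frac12+\eta$ and $\sigma'=\frac12+5\eta$. The local energy norm is
\[
\|w\|_{LE^m}:=\sup_{z\in\R^2}\sum_{j\le m}\|\jb{y-z}^{-\sigma}\nabla^jw\|_{L^2L^2}.
\]

\begin{lemma}\label{Dlemma}
Riesz operators are bounded on $\cD^m$. If $m_1,m_2\ge m\ge0$ are integers with $m_1+m_2\ge m+2$, then
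\begin{equation}\label{localize}
\|fw\|_{L^2H^m_{\sigma'}}\lesssim\|f\|_{\cD^{m_1}}\|w\|_{LE^{m_2}}.
\end{equation}
\end{lemma}
\begin{proof}
The high-frequency part of a Riesz operator is bounded on $L^2$, and its kernel decays rapidly off the diagonal. Hence it is bounded on $\cD^m$. At low frequencies the weighted part of the norm is equivalent to $\|\jb y^\gamma f\|_{L^q}$, and $\jb y^{\gamma q}\in A_q$. This proves the first claim.

Let $f_n=\|f\|_{H^{m_1}(B_n)}$ and $w_n=\|w\|_{L^2H^{m_2}(B_n)}$, so that $\|fw\|_{L^2H^m(B_n)}\lesssim f_nw_n$. The norm $\|w\|_{LE^{m_2}}$ controls $w_n$ in $\ell^\infty$ and $\jb n^{-\sigma}w_n$ in $\ell^2$. It therefore controls $\jb n^{-\sigma\theta}w_n$ in $\ell^{2/\theta}$, where $\theta=1-2/q$. Since $\sigma'+\sigma\theta\le\gamma$, H\"older's inequality gives \eqref{localize}.
\end{proof}

The \emph{profile} of $w$ is $\tilde w(t)=e^{it|\nabla|}w(t)$. For right-continuous $w$ we set
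\[
\|w\|_{V^bH^s}:=\sup_t\|w(t)\|_{H^s}+\sup_{t_0<t_1<\cdots}\Big(\sum_k\|\tilde w(t_{k+1})-\tilde w(t_k)\|_{H^s}^b\Big)^{1/b}.
\]
We use the following decomposition \cite[Proposition 2.5]{HHK}. If $\|w\|_{V^bL^2}\le1$, then
\begin{equation}\label{steps}
w=\sum_{j\ge0}w_j,\quad \tilde w_j\text{ is a step function with }O(2^{jb})\text{ steps},\quad\|w_j\|_{L^\infty L^2}\lesssim2^{-j}.
\end{equation}

\subsection{Material coordinates}
The following lemma is proved in the appendix.

\begin{lemma}\label{factor}
Under \eqref{small} there are a steady state $F_*$ and an area-preserving diffeomorphism $X_0$ such that $F_0\circ X_0=\nabla X_0F_*$ and $\|F_*-I\|_{\cD^{N+1}}+\|\nabla X_0-I\|_{H^N}\lesssim\epsilon_0$.
\end{lemma}

From now on we are in the setting of Theorem \ref{stability}. Let $F_j$ be the columns of $F$, $e_j=\dv F_j$ and $D_t=\p_t+v\cdot\nabla$. Then \eqref{system} is equivalent to
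\[
D_tv+\nabla p=F_j\cdot\nabla F_j+e_jF_j,\qquad D_tF_j=F_j\cdot\nabla v,\qquad D_te_j=0,\qquad\nabla\cdot v=0.
\]
Apart from the Leray projection this system is symmetric hyperbolic, and $e(0)=(\nabla\cdot F_*^\top)\circ X_0^{-1}\in H^N$. The classical energy method, as in \cite[Chapter 3]{MB}, gives a unique local solution $(v,G,e)\in C_tH^N$. It continues as long as this norm is bounded.

We have
\begin{equation}\label{back}
v\circ X=\p_tY,\qquad F\circ X=(I+\nabla Y)F_*,\qquad e\circ X=\nabla\cdot F_*^\top,
\end{equation}
and $\p Y\in C_tH^N$. Thus the solution continues as long as $\|\p Y\|_{H^N}$ stays small.

For vector fields $U,V$ and a function $f$ define
\begin{gather*}
S(U,V)=U\cdot\nabla V-U\dv V,\qquad J(V,f)=(\cof\nabla V)\nabla f,\\
M(U,V)=\{U^1,V^2\}+\{V^1,U^2\}.
\end{gather*}
Direct computation gives
\begin{equation}\label{algebra}
M(U,V)=-\dv S(U,V),\qquad U\cdot J(V,f)=-\nabla f\cdot S(U,V).
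\end{equation}
Let $A=(\nabla X)^{-1}$. The Eulerian gradient and divergence become
\[
Df=A^\top\nabla f=\nabla f+J(Y,f),\qquad D\cdot U=\dv(AU)=M(U,X).
\]
Differentiating $\{X^1,X^2\}=1$, we obtain for space-time multi-indices $\alpha$
\begin{equation}\label{divs}
D\cdot\p^\alpha\p_\mu Y=-\sum_{0<\beta\le\alpha}\binom\alpha\beta M(\p^{\alpha-\beta}\p_\mu Y,\p^\beta Y).
\end{equation}
In particular $D\cdot\p_\mu Y=0$, which can be written as
\begin{equation}\label{QY}
\dv\p_\mu Y=-M(\p_\mu Y,Y),\qquad\text{or}\qquad\p_\mu\QQ Y=\QQ S(\p_\mu Y,Y).
\end{equation}

Put $h=F_*F_*^\top-I$ and $p_*=\Delta^{-1}\p_j\p_kh^{jk}$. By Lemma \ref{Dlemma}, $\|(h,p_*)\|_{\cD^{N+1}}\lesssim\epsilon$. By the Piola identity, the momentum equation is
\[
\p_t^2X-\p_j\big((\delta^{jk}+h^{jk})\p_kX\big)+D(p\circ X)=0.
\]
Writing $p\circ X=p_*+\pi$ and using $\nabla\cdot h=\nabla p_*$, we get
\begin{equation}\label{Yeq}
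\Box Y+D\pi=\cH:=\p_j(h^{jk}\p_kY)-J(Y,p_*).
\end{equation}

Suppose that $\|\nabla Y\|_{H^N}$ is small. The equation $D\cdot D\phi=\dv f$ is equivalent to $\nabla\phi=\QQ f-\QQ((AA^\top-I)\nabla\phi)$. A Neumann series gives a unique solution $\nabla\phi\in L^2$, with
\begin{equation}\label{elliptic}
\|\nabla\phi\|_{H^k_\kappa}\lesssim\|f\|_{L^2_\kappa}+\|\dv f\|_{H^{k-1}_\kappa},\qquad1\le k\le N,\quad0\le\kappa<1.
\end{equation}
By \eqref{divs} and \eqref{Yeq}, $\pi=\pi_0+\pi_1$, where
\begin{equation}\label{pis}
D\cdot D\pi_0=M(\p_tY,\p_tY)-M(\p_jY,\p_jY),\qquad D\cdot D\pi_1=D\cdot\cH.
\end{equation}
At each fixed time, \eqref{algebra} and \eqref{elliptic} give
\begin{equation}\label{fixed}
\|\nabla\pi_0\|_{H^N}\lesssim\|\p Y\|_{H^N}^2,\qquad\|\Box Y\|_{H^{N-1}}\lesssim\|\p Y\|_{H^N}.
\end{equation}

Finally let $\cH_1=\cH-D\pi_1$ and $u=(\p_t-i|\nabla|)\PP Y$, so that
\begin{equation}\label{recover}
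\p_t\PP Y=\re u,\qquad|\nabla|\PP Y=\re(iu).
\end{equation}
We split $u=u_0+u_1$, where $u_0(0)=u(0)$, $u_1(0)=0$ and
\begin{equation}\label{ueq}
(\p_t+i|\nabla|)u_0=-\PP J(Y,\pi_0),\qquad(\p_t+i|\nabla|)u_1=\PP\cH_1.
\end{equation}

\subsection{Bootstrap assumption and proof of the main theorem}
For $\omega\in\mathbb S^1$ and $c\in\R$ let $\Sigma_{\omega,c}=\{(t,y):0\le t\le T,\ |y\cdot\omega-t-c|\le1\}$. Define
\begin{gather*}
E=\|\p Y\|_{L^\infty H^N},\qquad L=\|\p Y\|_{LE^N},\\
\Gamma=\sup_{\omega,c}\sum_{k=1}^N\|(\nabla+\omega\p_t)\nabla^kY\|_{L^2(\Sigma_{\omega,c})}.
\end{gather*}
Let $b>2$ be the exponent given by Lemma \ref{bilinear} for $(s_1,s_2,s)=(\frac14-N,N-\frac23,-N)$, and let $b'<2$ be its conjugate. The bootstrap assumption is
\begin{equation}\label{boot}
\cK:=E+L+\Gamma+\|\p\QQ Y\|_{L^2H^N}+\|u_0\|_{V^{b'}H^{N-1/4}}\le\epsilon_1,
\end{equation}
where $\epsilon_1$ is a small constant.

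\begin{proposition}[Dispersive estimate]\label{prop1}
Under \eqref{boot},
\[
\|\p\QQ Y\|_{L^2H^N}+\|u_0\|_{V^{b'}H^{N-1/4}}+\|\p Y\|_{LE^{N-1}}\lesssim\delta+\epsilon\cK+\cK^2.
\]
\end{proposition}

\begin{proposition}[Energy estimate]\label{prop2}
Under \eqref{boot},
\[
E^2+L^2+\Gamma^2\lesssim\delta^2+\|\p Y\|_{LE^{N-1}}^2+\epsilon\cK^2+\cK^3.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{stability} and of the Main Theorem]
By \eqref{fixed} and \eqref{ueq}, the profile of $u_0$ is Lipschitz in time with values in $H^N$. Hence $\cK$ is continuous in $T$, and $\cK\lesssim\delta$ at $T=0$. The two propositions give $\cK^2\lesssim\delta^2+(\epsilon+\epsilon_1)\cK^2$, so $\cK\lesssim\delta$. By continuity this bound persists, and the solution is global. The $L^4L^\infty$ bound and \eqref{scatter} are derived in Section \ref{asym}. The Main Theorem then follows from Lemma \ref{factor} and \eqref{back}.
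\end{proof}

\section{Linear and Bilinear Estimates}\label{linear}

\subsection{Plane waves and local energy}
We use the translation representation of Lax and Phillips \cite{LP},
\[
\cT f(\omega,s)=\int_0^\infty e^{irs}\hat f(r\omega)\,r^{1/2}\,dr.
\]
Up to a constant, $\cT$ is an isometry from $L^2(\R^2)$ into $L^2(\mathbb S^1\times\R)$. It satisfies $\cT(e^{it|\nabla|}f)(\omega,s)=\cT f(\omega,s+t)$. Let $\|w\|_\cP$ be the infimum of $\|w^*\|_{L^2(\mathbb S^1\times\R)}$ over all $w^*$ such that, for each $t$,
\[
|\cT w(t)(\omega,s)|\le w^*(\omega,s-t)\quad\text{a.e.}
\]
Equivalently, $|\cT\tilde w(t)|\le w^*$. This norm is invariant under translations in $y$. We set $\|w\|_*=\|w\|_\cP+\|w\|_{V^2L^2}$.

\begin{lemma}\label{lin}
We have
\[
\textup{(i)}\ \ \|w\|_{LE^0}\lesssim\|w\|_\cP,\qquad\textup{(ii)}\ \ \|w\|_*\lesssim\|w\|_{V^{b'}L^2}.
\]
If $(\p_t+i|\nabla|)w=f$ and $w(0)=0$, then also
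\[
\textup{(iii)}\ \ \|w\|_*\lesssim\|f\|_{L^2L^2_\sigma},\qquad\textup{(iv)}\ \ \|w\|_*^2\lesssim\|w\|_{L^2L^2}\|f\|_{L^2L^2}.
\]
\end{lemma}
\begin{proof}
Fix $\frac12<\sigma_0<\sigma$. The kernel of $\cT$ is a multiple of $(s-y\cdot\omega+i0)^{-3/2}$. If $f$ is supported in $|y|\le R$ with $R\ge1$, then $|\cT f|\lesssim|s|^{-3/2}R\|f\|_{L^2}$ for $|s|\ge2R$. Hence $\|\jb s^{\sigma_0}\cT f\|_{L^2}\lesssim R^{\sigma_0}\|f\|_{L^2}$. Summing over dyadic annuli, and then using duality, we find
\begin{equation}\label{Tw}
\|\jb s^{\sigma_0}\cT f\|_{L^2}\lesssim\|f\|_{L^2_\sigma},\qquad\|f\|_{L^2_{-\sigma}}\lesssim\|\jb s^{-\sigma_0}\cT f\|_{L^2}.
\end{equation}
Apply the second bound to $w(t)$, square, and integrate in $t$. With translation invariance this gives (i).

For (ii) use \eqref{steps}. The square function of the steps of $\cT\tilde w_j$ is an admissible majorant. Thus $\|w_j\|_\cP\lesssim2^{j(b'/2-1)}$, which is summable.

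For (iii) take $w^*(\omega,s)=\int_0^T|\cT f(t)(\omega,s+t)|\,dt$, and use Cauchy--Schwarz and the first bound in \eqref{Tw}. The dual of (i) for free waves is $\|\int_Ie^{it|\nabla|}f\,dt\|_{L^2}\lesssim\|f\|_{L^2(I;L^2_\sigma)}$. It gives the $V^2$ bound.

For (iv) take $(w^*)^2=2\int_0^T|\cT\tilde w||\cT\p_t\tilde w|\,dt$. For the $V^2$ bound, note that for all $\ell>0$ and $t<t'$,
\[
\|\tilde w(t')-\tilde w(t)\|_{L^2}^2\lesssim\int_t^{t'}\big(\ell^{-1}\|w\|_{L^2}^2+\ell\|f\|_{L^2}^2\big).
\]
This is Cauchy--Schwarz if $t'-t\le\ell$, and Sobolev embedding in time otherwise. Sum over a partition and optimize in $\ell$.
\end{proof}

The next lemma halves the loss in (iii) when the local energy of $w$ is already known.

\begin{lemma}\label{half}
Let $(\p_t+i|\nabla|)w=f$ and $w(0)=0$, with $\hat w$ supported in $|\xi|\ge1$. If $\|w\|_{L^2L^2_{-\sigma}}\le1$ and $\|f\|_{L^2L^2_{\sigma'}}\le\Lambda$ with $\Lambda\ge1$, then $\|w\|_*\lesssim\Lambda^{1/2}$.
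\end{lemma}
\begin{proof}
Let $\mathfrak m$ be a multiplier with a smooth symbol equal to $|\xi|$ for $|\xi|\ge\frac12$. For $\chi\in C_c^\infty$ and $R\ge1$ write $\chi_R=\chi(y/R)$. The symbol is Lipschitz, so Fourier inversion of $\chi$ gives $\|[\mathfrak m,\chi_R]\|_{L^2\to L^2}\lesssim R^{-1}$. The commutator $[\mathfrak m,y_j/R]$ obeys the same bound. We may therefore multiply $[\mathfrak m,\chi_R]$ on either side, or on both, by a factor $y_j/R$: we move the factor next to $\chi_R$ and absorb it into $\chi$. Thus $\jb{y/R}[\mathfrak m,\chi_R]\jb{y/R}$ has norm $O(R^{-1})$. Since $\jb y^\sigma\lesssim R^\sigma\jb{y/R}$,
\begin{equation}\label{comm}
\|[\mathfrak m,\chi_R]w\|_{L^2L^2}\lesssim R^{\sigma-1},\qquad\|[\mathfrak m,\chi_R]w\|_{L^2L^2_\sigma}\lesssim R^{2\sigma-1}.
\end{equation}

Let $\Pi$ be a smooth multiplier equal to $1$ for $|\xi|\ge1$ and to $0$ for $|\xi|\le\frac12$. Then $\Pi w=w$, and for any cutoff $\zeta$,
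\[
(\p_t+i|\nabla|)\Pi(\zeta w)=\Pi\big(\zeta f+i[\mathfrak m,\zeta]w\big).
\]
Choose a dyadic $R_0$ with $R_0^{4\eta}\sim\Lambda$. Write $1=\sum_{1\le R\le R_0}\zeta_R+\zeta_\infty$, where the $\zeta_R$ are dyadic cutoffs to $\jb y\sim R$. Lemma \ref{lin}(iv) and \eqref{comm} give
\[
\|\Pi(\zeta_Rw)\|_*^2\lesssim R^\sigma(\Lambda R^{-\sigma'}+R^{\sigma-1})=\Lambda R^{-4\eta}+R^{2\eta}.
\]
Lemma \ref{lin}(iii) and \eqref{comm} give $\|\Pi(\zeta_\infty w)\|_*\lesssim\Lambda R_0^{-4\eta}+R_0^{2\eta}$. The sum of these norms is $O(\Lambda^{1/2})$.
\end{proof}

\subsection{Bilinear estimates}
\begin{lemma}\label{flux}
Let $w$ have compact frequency support in $\R^2\setminus0$, and put $A_j=\||\nabla|^{j+1/2}w\|_\cP$. Then
\[
\|\{|\nabla|^{-1}w,Z\}\|_{L^2L^2}\lesssim(A_0^2+A_0A_1)^{1/2}\sup_{\omega,c}\|\omega^\perp\cdot\nabla Z\|_{L^2(\Sigma_{\omega,c})}.
\]
\end{lemma}
\begin{proof}
Let $\Theta=\cT|\nabla|^{1/2}w$. Fourier inversion in polar coordinates gives
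\[
\nabla|\nabla|^{-1}w(t,y)=\frac i{4\pi^2}\int_{\mathbb S^1}\omega\,\Theta(t,\omega,y\cdot\omega)\,d\omega.
\]
So the null form is bounded by $\int|\Theta(t,\omega,y\cdot\omega)||\omega^\perp\cdot\nabla Z|\,d\omega$. Let $w_j^*$ be majorants for $|\nabla|^{j+1/2}w$. They dominate $\Theta$ and $\p_s\Theta$. By Sobolev embedding in $s$, on $\Sigma_{\omega,c}$ we have
\[
|\Theta(t,\omega,y\cdot\omega)|^2\lesssim\int_{c-1}^{c+1}w_0^*(w_0^*+w_1^*)(\omega,s)\,ds.
\]
Sum over $c\in\mathbb Z$, and use the Minkowski and Cauchy--Schwarz inequalities in $\omega$.
\end{proof}

We now need the bilinear restriction theorem \cite[Theorem 1.1]{Tao}, in the following form. Suppose that $\hat f$ and $\hat f'$ are supported in opposite sectors of half-angle $\pi/8$, at frequencies $1$ and $2^k\ge1$. Then
\begin{equation}\label{tao}
\|e^{-it|\nabla|}f\;e^{-it|\nabla|}f'\|_{L^{7/4}(\R^{1+2})}\lesssim2^k\|f\|_{L^2}\|f'\|_{L^2}.
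\end{equation}
Put $\cB(w,w')=\{|\nabla|^{-1}w,|\nabla|^{-1}w'\}$.

\begin{lemma}\label{bilinear}
Let $s_1+s_2>-\frac12$ and $s<\min\{s_1,s_2,s_1+s_2-\frac12\}$. There is $b>2$ such that
\[
\|\cB(w,w')\|_{L^2H^s}\lesssim\|w\|_{V^bH^{s_1}}\|w'\|_{V^bH^{s_2}}.
\]
The same holds if either argument of $\cB$ is conjugated.
\end{lemma}
\begin{proof}
Let $w,w'$ have frequencies $\mu\le\lambda$, and let $\nu\lesssim\lambda$ be the output frequency. Put $K=\lambda/\min\{\mu,\nu\}$. We show that for every $\kappa>0$ there is $b>2$ with
\begin{equation}\label{dyadic}
\|P_\nu\cB(w,w')\|_{L^2L^2}\lesssim\mu^{1/2}(\nu/\lambda)K^\kappa\|w\|_{V^bL^2}\|w'\|_{V^bL^2}.
\end{equation}
By scaling we take $\lambda=1$.

\emph{Step 1: free waves in $L^2$.} Let $w=e^{-it|\nabla|}f$ and $w'=e^{\mp it|\nabla|}f'$ have unit $L^2$ norm. Denote their frequencies by $\xi,\xi'$ and the angle between $\xi$ and $\pm\xi'$ by $\theta$. The symbol of $\cB$ has modulus
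\[
\sin\theta=\frac{|\xi\times(\xi+\xi')|}{|\xi||\xi'|}\lesssim\nu.
\]
By Plancherel and Cauchy--Schwarz, as in \cite{FK}, the squared $L^2$ norm is controlled by
\[
\sup_{\tau,\ |\zeta|\sim\nu}\int\delta(\tau-|\xi|\mp|\zeta-\xi|)\sin^2\theta\,d\xi,
\]
where $\xi$ and $\xi'=\zeta-\xi$ range over the frequency supports. The gradient of $|\xi|\pm|\zeta-\xi|$ has length $2\sin(\theta/2)\ge\sin\theta$. Its level sets are convex curves, and so have length $O(r)$ inside any disc of radius $r$. The integral is therefore $O(\mu\sup\sin\theta)$.

If $\nu\ll1$, then $\mu\sim1$. We can then localize both inputs to squares of side $\nu$, each of which interacts with $O(1)$ others. This replaces the length $\mu$ by $\nu$. In all cases
\begin{equation}\label{free2}
\|P_\nu\cB(w,w')\|_{L^2L^2}\lesssim\mu^{1/2}\nu.
\end{equation}

\emph{Step 2: free waves below $L^2$.} Make a Whitney decomposition in the directions of $\xi$ and $\pm\xi'$. This gives $\cB=\sum_\theta\cB_\theta$ over dyadic $\theta\lesssim1$. Each $\cB_\theta$ involves $O(1/\theta)$ pairs of sectors, of separation $\sim\theta$ and width $c\theta$ with $c$ small. By Step 1, $\|P_\nu\cB_\theta\|_{L^2L^2}\lesssim\theta^{1/2}$.

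Each pair of sectors contributes two products of free waves. Conjugating a factor does not change the modulus of a product, so we may assume that both factors lie on the same half of the cone. A Lorentz boost along the bisector maps the two sectors to opposite sectors of width $O(c)$. It preserves $L^{7/4}(\R^{1+2})$, and changes frequencies and $L^2$ norms by at most powers of $\theta$. Hence \eqref{tao} gives $\|P_\nu\cB_\theta\|_{L^{7/4}_{t,y}}\lesssim(K/\theta)^C$. We interpolate with the $L^2$ bound and sum in $\theta$. For some fixed $r<2$ close to $2$ this gives
\begin{equation}\label{freer}
\|P_\nu\cB(w,w')\|_{L^r_{t,y}}\lesssim K^C.
\end{equation}

\emph{Step 3: step functions.} Suppose the profiles have $n$ and $n'$ steps, each of norm at most $1$. By \eqref{freer}, the $L^r_{t,y}$ norm of $P_\nu\cB$ is $O((nn')^{1/r}K^C)$. By the $L^6_{t,y}$ Strichartz estimate, its $L^3_{t,y}$ norm is $O((nn')^{1/6})$. Write $\frac12=\frac{1-\varrho}r+\frac\varrho3$. H\"older's inequality gives
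\[
\|P_\nu\cB(w,w')\|_{L^2L^2}\lesssim(nn')^{1/2-\varrho/6}K^C.
\]
By \eqref{free2}, the same norm is $O((nn')^{1/2}\mu^{1/2}\nu)$. Take a geometric mean with small weight on the first bound. Since $\mu^{1/2}\nu\gtrsim K^{-3/2}$, the result is $O((nn')^{1/2-c}\mu^{1/2}\nu K^\kappa)$ with $c=c(\kappa)>0$. If $1/b>1/2-c$, this can be summed over the decompositions \eqref{steps}. That proves \eqref{dyadic}.

\emph{Step 4: summation.} Multiply the constant in \eqref{dyadic} by $\jb\nu^s\jb\mu^{-s_1}\jb\lambda^{-s_2}$ and sum in $\mu$ and $\nu$. For $\lambda\le1$ the sum is $O(\lambda^{1/2})$. For $\lambda\ge1$, the cases $\mu\ll\lambda\sim\nu$ and $\mu\sim\lambda$ give respectively
\[
\lambda^{s-s_2+\max\{0,1/2-s_1\}+2\kappa}\quad\text{and}\quad\lambda^{-s_1-s_2-1/2+\max\{0,1+s\}+2\kappa}.
\]
Both exponents are negative for small $\kappa$. The case in which $w$ has the higher frequency is symmetric.
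\end{proof}

For real vector fields and integers $j\ge0$ define
\[
\|U\|_{\cX^j}=\inf\big\{\|w\|_{V^2H^{j-2/3}\cap L^\infty H^j}+\|r\|_{L^2H^j\cap L^\infty H^j}:\ U=\re w+r,\ \dv w=0\big\}.
\]
The operators $\PP$ and $\p_i|\nabla|^{-1}$ are bounded on $\cX^j$. The operators $\p_i$ and $|\nabla|$ map $\cX^{j+1}$ to $\cX^j$.

\begin{lemma}\label{Xlemma}
Let $j,l\ge0$, $j+l\ge1$ and $m=\min\{j,l\}-1$. Then
\begin{align*}
\|S(U,V)\|_{L^2H^m}&\lesssim\|U\|_{\cX^j}\||\nabla|V\|_{\cX^l},\\
\|\{U^i,V^k\}\|_{L^2H^m}&\lesssim\||\nabla|U\|_{\cX^j}\||\nabla|V\|_{\cX^l}.
\end{align*}
\end{lemma}
\begin{proof}
Terms that contain a remainder $r$ are handled by the product law $H^j\cdot H^l\subset H^m$. If $U=\nabla^\perp\zeta$ and $\dv V=0$, then $S(U,V)=\{\zeta,V\}$. So all other terms have the form $\cB$, and Lemma \ref{bilinear} applies with $(s_1,s_2,s)=(j-\frac23,l-\frac23,m)$.
\end{proof}

\section{Proof of Proposition \ref{prop1}}\label{disp}

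\subsection{Terms that contain the defect}
Write $\cH=h^{jk}\p_j\p_kY+\cH'$, where $\cH'$ is bilinear in $\nabla(h,p_*)$ and $\nabla Y$. By \eqref{localize},
\[
\|\cH'\|_{L^2H^N_{\sigma'}}+\|(h,\nabla h)\nabla^2Y\|_{L^2H^{N-1}_{\sigma'}}\lesssim\epsilon\cK.
\]
By \eqref{divs}, no third derivative of $Y$ appears in
\[
D\cdot\cH=D\cdot\cH'+Dh^{jk}\cdot\p_j\p_kY-h^{jk}M(\p_jY,\p_kY).
\]
This expression is therefore $O(\epsilon\cK)$ in $L^2H^{N-1}_{\sigma'}$. From \eqref{elliptic} with $f=A\cH$ we obtain
\begin{equation}\label{H1}
\|D\pi_1\|_{L^2H^N_{\sigma'}}+\|\cH_1\|_{L^2H^{N-1}_{\sigma'}}\lesssim\epsilon\cK.
\end{equation}

\subsection{Comparison with flat waves}
\begin{lemma}\label{ulemma}
Under \eqref{boot},
\begin{gather}
\|P_\lambda u\|_*\lesssim\jb\lambda^{5/8-N}\cK,\qquad\|u\|_{V^2H^{N-2/3}}\lesssim\cK,\label{ubound}\\
\|\p Y\|_{\cX^N}+\||\nabla|Y\|_{\cX^N}+\|\p_t\p Y\|_{\cX^{N-1}}\lesssim\cK.\label{Xbound}
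\end{gather}
\end{lemma}
\begin{proof}
For $u_0$, \eqref{ubound} follows from Lemma \ref{lin}(ii). For the frequencies $|\xi|\lesssim1$ of $u_1$, it follows from Lemma \ref{lin}(iii) and \eqref{H1}.

Let $\lambda\gg1$. We write $u_1=u-u_0$, and use $L\le\cK$ for $u$ and Lemma \ref{lin}(i), (ii) for $u_0$. Together with \eqref{H1}, this gives
\[
\|P_\lambda u_1\|_{L^2L^2_{-\sigma}}\lesssim\lambda^{1/4-N}\cK,\qquad\|P_\lambda\PP\cH_1\|_{L^2L^2_{\sigma'}}\lesssim\lambda^{1-N}\cK.
\]
Lemma \ref{half} with $\Lambda=\lambda^{3/4}$ yields $\|P_\lambda u_1\|_*\lesssim\lambda^{5/8-N}\cK$. Since $\frac58<\frac23$, we can sum to get \eqref{ubound}. Then \eqref{Xbound} follows from \eqref{recover} and \eqref{boot}, except for the bound on $\p_t^2Y$. That bound is proved in the course of the next lemma, before it is used.
\end{proof}

\subsection{Null forms and the pressure}
Let $Y^{(k)}$ denote any component of $\nabla^kY$ or of $\p_t\nabla^{k-1}Y$.

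\begin{lemma}\label{nulllemma}
Under \eqref{boot},
\begin{gather}
\|\{Y^{(k)},Y^{(l)}\}\|_{L^2L^2}\lesssim\cK^2\qquad(0\le k,l\le N,\ k+l\le N+1),\label{null}\\
\|\p\QQ Y\|_{L^2H^N}+\|\nabla\pi_0\|_{L^2H^N}+\|\p_t\nabla\pi_0\|_{L^2H^1}\lesssim\cK^2.\label{pressure}
\end{gather}
\end{lemma}
\begin{proof}
If $k,l\le N-1$, then \eqref{null} follows from Lemma \ref{Xlemma}. Let $l=N$ and $k\le1$. The contribution of $\QQ Y^{(k)}$ is at most $\|\nabla\QQ Y^{(k)}\|_{L^2L^\infty}E\lesssim\cK^2$.

For the contribution of $\PP Y^{(k)}$ we use the flux. With $\p_\perp=\omega^\perp\cdot\nabla$, we have
\[
\p_\perp=\omega^\perp\cdot(\nabla+\omega\p_t),\qquad\p_\perp\p_t=\omega\cdot(\nabla+\omega\p_t)\p_\perp-\p_\perp\,\omega\cdot\nabla.
\]
Thus $\|\p_\perp Y^{(N)}\|_{L^2(\Sigma_{\omega,c})}\lesssim\Gamma$. By \eqref{recover}, $\nabla\PP Y^{(k)}=\re\sum_\lambda\lambda^k\nabla|\nabla|^{-1}P_\lambda u$ for suitable $P_\lambda$. By Lemma \ref{flux} and \eqref{ubound}, the contribution is at most a constant times
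\[
\sum_\lambda\lambda^{k+1/2}\jb\lambda^{1/2+5/8-N}\cK\Gamma\lesssim\cK^2.
\]
The sum converges because $N>21/8$. This proves \eqref{null}.

By Lemma \ref{Xlemma}, $S(\p Y,Y)$ and $S(\p Y,\p Y)$ are $O(\cK^2)$ in $L^2L^2$. By \eqref{algebra} and \eqref{null}, their divergences are $O(\cK^2)$ in $L^2H^{N-1}$. The first two bounds in \eqref{pressure} now follow from \eqref{QY}, \eqref{elliptic} and \eqref{pis}.

Consequently $\Box Y=\cH_1-D\pi_0$ is $O(\cK)$ in $L^2H^{N-1}$, and also in $L^\infty H^{N-1}$ by \eqref{fixed}. So $\p_t^2Y=\Delta Y+\Box Y$ is $O(\cK)$ in $\cX^{N-1}$, which completes \eqref{Xbound}. Differentiating \eqref{pis} in time, we get $D\cdot D\p_t\pi_0=\dv f$ with
\[
f=-2S(\p_t^2Y,\p_tY)+2S(\p_t\p_jY,\p_jY)-\p_t(AA^\top)\nabla\pi_0.
\]
Lemma \ref{Xlemma} with $j=l=N-1\ge2$ gives $\|f\|_{L^2H^1}\lesssim\cK^2$. We conclude by \eqref{elliptic}.
\end{proof}

\subsection{The remaining estimates}
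We bound $u_0$ by duality. Take a partition $(t_k)$ and smooth divergence-free fields $\zeta_k$ with $\sum_k\|\zeta_k\|_{H^{1/4-N}}^b\le1$. Put $U=\sum_k1_{[t_k,t_{k+1})}e^{-it|\nabla|}\zeta_k$, so that $\|U\|_{V^bH^{1/4-N}}\lesssim1$. By \eqref{algebra} and \eqref{ueq},
\[
\sum_k\jb{\tilde u_0(t_{k+1})-\tilde u_0(t_k),\zeta_k}=\iint\nabla\pi_0\cdot S(\overline U,\PP Y)-\iint\overline U\cdot J(\QQ Y,\pi_0).
\]
We apply Lemma \ref{bilinear} with $(s_1,s_2,s)=(\frac14-N,N-\frac23,-N)$. This is allowed because $s_1+s_2=-\frac5{12}$. It gives $\|S(\overline U,\PP Y)\|_{L^2H^{-N}}\lesssim\cK$, so the first integral is $O(\cK^3)$ by \eqref{pressure}. For the second, \eqref{pressure} gives $\|J(\QQ Y,\pi_0)\|_{L^1H^N}\lesssim\cK^4$. Hence
\[
\|u_0\|_{V^{b'}H^{N-1/4}}\lesssim\delta+\cK^3.
\]

Finally, $\nabla^j\p\PP Y$ is the real part of a Riesz operator applied to $\nabla^ju$. For $j\le N-1$ we use Lemma \ref{lin}(i), (ii) for $u_0$, and Lemma \ref{lin}(i), (iii) with \eqref{H1} for $u_1$. This gives $\|\p\PP Y\|_{LE^{N-1}}\lesssim\delta+\cK^3+\epsilon\cK$. Together with \eqref{pressure}, it proves Proposition \ref{prop1}.\qed

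\section{Energy Estimate}\label{energy}
In this section we prove Proposition \ref{prop2}. Let $Z=\nabla^\alpha Y$ with $|\alpha|\le N$. From \eqref{Yeq},
\begin{equation}\label{Zeq}
\Box Z-\p_j(h^{jk}\p_kZ)=R_\alpha-D\nabla^\alpha\pi_0-\sum_{0<\beta\le\alpha}\binom\alpha\beta J(\nabla^\beta Y,\nabla^{\alpha-\beta}\pi_0).
\end{equation}
Here $R_\alpha$ consists of $-\nabla^\alpha D\pi_1$ and of terms $\nabla^k(h,p_*)\nabla^lY$ with $k,l\ge1$ and $k+l=|\alpha|+2$. By \eqref{localize} and \eqref{H1},
\begin{equation}\label{Ralpha}
\|R_\alpha\|_{L^2L^2_{\sigma'}}\lesssim\epsilon\cK.
\end{equation}
The right side of \eqref{Zeq} lies in $L^2L^2$, so the multiplier identities below can be justified by mollification.

For $\alpha=0$ we multiply by $\p_tY$. The pressure $\pi_0$ drops out, since $D\cdot\p_tY=0$. We get $\|\p Y\|_{L^\infty L^2}^2\lesssim\delta^2+\epsilon\cK^2$. From now on $|\alpha|\ge1$.

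\subsection{The multipliers}
We pair \eqref{Zeq} with $\cM Z=a^\mu\p_\mu Z+\tilde aZ$ and integrate over $[0,t]\times\R^2$, $t\le T$. We use two choices of $\cM$.

\emph{The ghost weight.} Fix a smooth nondecreasing $\vartheta:\R\to[1,2]$, with $\vartheta'$ supported in $[-2,2]$ and positive on $[-1,1]$. Take $\cM=\vartheta(y\cdot\omega-t-c)\p_t$. Then
\begin{equation}\label{ghost}
\iint\Box Z\cdot\cM Z=\frac12\int\vartheta|\p Z|^2\,dy\,\Big|_0^t+\frac12\iint\vartheta'|(\nabla+\omega\p_t)Z|^2.
\end{equation}

\emph{The Morawetz multiplier.} This is used only for $|\alpha|=N$. With $\rho=\jb{y-z}$, take
\[
\phi=2\rho-\frac{\rho^{1-2\eta}}{1-2\eta},\qquad a^0=0,\qquad a^j=\p_j\phi,\qquad\tilde a=\tfrac12\Delta\phi-\eta\rho^{-2\sigma}.
\]
Then $\nabla^2\phi\ge2\eta\rho^{-2\sigma}I$, $|a|\lesssim1$, and $|\nabla a|+|\tilde a|+|\nabla\tilde a|\lesssim\rho^{-1}$. Up to boundary terms of size $O(E^2)$, the integral $\iint\Box Z\cdot\cM Z$ equals
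\[
\iint\Big(\p_j\p_k\phi\,\p_jZ\cdot\p_kZ+\eta\rho^{-2\sigma}(|\p_tZ|^2-|\nabla Z|^2)-\tfrac12\Delta\tilde a\,|Z|^2\Big).
\]
Since $|\Delta\tilde a|\lesssim\rho^{-3}$, it follows that
\begin{equation}\label{mor}
\eta\iint\rho^{-2\sigma}|\p Z|^2\le\iint\Box Z\cdot\cM Z+CE^2+C\|\p Y\|_{LE^{N-1}}^2.
\end{equation}

By \eqref{ghost} and \eqref{mor}, it suffices to prove for both multipliers that
\begin{equation}\label{goal}
\Big|\iint\Box Z\cdot\cM Z\Big|\lesssim\epsilon\cK^2+\cK^3.
\end{equation}
The term $R_\alpha$ is acceptable by \eqref{Ralpha}. In the term $\p_j(h^{jk}\p_kZ)$ we integrate by parts, using the symmetry of $h$. This leaves boundary terms of size $O(\epsilon E^2)$ and an integrand bounded by $(|h|+|\nabla h|)|\p Z|^2$. For the Morawetz multiplier there is also a term $|h||Z|^2$. All these contribute $O(\epsilon\cK^2)$ by \eqref{localize}. It remains to treat the terms with $\pi_0$.

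\subsection{The highest derivative of the pressure}
We have
\[
\iint D\nabla^\alpha\pi_0\cdot\cM Z=-\iint\nabla^\alpha\pi_0\,\big(a^\mu D\cdot\p_\mu Z+Da^\mu\cdot\p_\mu Z+D\cdot(\tilde aZ)\big).
\]
By \eqref{pressure}, it is enough to bound the bracket by $C\cK$ in $L^2L^2$. By \eqref{divs} and \eqref{null}, $D\cdot\p_\mu Z$ and $D\cdot Z$ are $O(\cK^2)$ in this space. For the Morawetz multiplier the other two terms are $O(L)$. For the ghost weight, $\tilde a=0$ and
\[
Da^0\cdot\p_tZ=\vartheta'\big(A_{ji}(\p_j+\omega_j\p_t)Z^i-D\cdot Z\big),
\]
which is $O(\Gamma+\cK^2)$.

\subsection{The commutator terms}
Consider the sum in \eqref{Zeq}. Since $|\alpha-\beta|\le N-1$, \eqref{pressure} gives $\|\nabla\nabla^{\alpha-\beta}\pi_0\|_{L^2H^1}\lesssim\cK^2$. The part $\tilde aZ$ of the multiplier contributes at most
\[
\|\tilde aZ\|_{L^2L^4}\|\nabla\nabla^\beta Y\|_{L^\infty L^2}\|\nabla\nabla^{\alpha-\beta}\pi_0\|_{L^2L^4}\lesssim\cK^4.
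\]
By \eqref{algebra}, the rest is a combination of the integrals
\[
I_\beta=\iint a^\mu\nabla\nabla^{\alpha-\beta}\pi_0\cdot S(\p_\mu Z,\nabla^\beta Y).
\]
If $|\beta|\le N-1$, we use \eqref{Xbound} and Lemma \ref{Xlemma} with $(j,l)=(0,1)$. They give $\|S(\p_\mu Z,\nabla^\beta Y)\|_{L^2H^{-1}}\lesssim\cK^2$, and so $|I_\beta|\lesssim\cK^4$.

\subsection{Two top-order waves}
The last case is $\beta=\alpha$, $|\alpha|=N$. Put $W=\PP Z$. Replacing $Z$ by $W$ in $I_\alpha$ produces an error of size
\[
\|\nabla\pi_0\|_{L^2L^\infty}\|\p\QQ Z\|_{L^2L^2}E\lesssim\cK^4.
\]
Since $\dv W=0$,
\[
2S(\p_\mu W,W)^j=\p_\mu S(W,W)^j+\p_i\big(\p_\mu W^i\,W^j-W^i\p_\mu W^j\big).
\]

In the first term we integrate $\p_\mu$ by parts. The boundary terms are $O(\cK^4)$ by \eqref{fixed}. The remaining integral is at most
\[
\|\p_\mu(a^\mu\nabla\pi_0)\|_{L^2H^1}\|S(W,W)\|_{L^2H^{-1}}\lesssim\cK^4,
\]
by \eqref{pressure} and Lemma \ref{Xlemma} with $(j,l)=(1,0)$.

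In the second term we integrate $\p_i$ by parts. The Hessian of $\pi_0$ drops out by antisymmetry, and we are left with
\[
\iint\p_ia^\mu\,\p_j\pi_0\,\big(\p_\mu W^i\,W^j-W^i\p_\mu W^j\big).
\]
We have $\|\nabla\pi_0\|_{L^2L^\infty}\lesssim\cK^2$ and $\|(W,\p W)\|_{L^\infty L^2}\lesssim\cK$. So this integral is $O(\cK^4)$, provided that $\p_ia^\mu\p_\mu W^i$ and $W^i\p_ia^\mu$ are $O(\cK)$ in $L^2L^2$.

For the Morawetz multiplier this follows from the bounds on $L$ and on $\p\QQ Y$. For the ghost weight, $\p_ia^0=\vartheta'\omega_i$. Write $W=\p_lW'$, where $W'$ is a derivative of $\PP Y$ of order $N-1$. Since $W$ and $W'$ are divergence free,
\[
\omega\cdot\p_tW=(\p_i+\omega_i\p_t)W^i,\qquad\omega\cdot W=(\omega_i\p_l-\omega_l\p_i)(W')^i.
\]
Both operators on the right are combinations of the components of $\nabla+\omega\p_t$. So the bounds on $\Gamma$ and on $\p\QQ Y$ suffice. This proves \eqref{goal}, and with it Proposition \ref{prop2}.\qed

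\section{Asymptotic behavior of the solution}\label{asym}
We now have $\cK\lesssim\delta$ for every $T$. By \eqref{steps}, the Strichartz estimate $\|e^{-it|\nabla|}P_\lambda f\|_{L^4L^\infty}\lesssim\lambda^{3/4}\|f\|_{L^2}$ extends to $V^2L^2$. With \eqref{ubound} it gives $\|\p\PP Y\|_{L^4L^\infty}\lesssim\delta$. The part $\p\QQ Y$ is $O(\delta)$ in $L^2H^N\cap L^\infty H^N$. This proves \eqref{stab}.

By \eqref{fixed}, $\|\p Y(t)\|_{L^\infty}$ is Lipschitz in $t$. As it belongs to $L^4(0,\infty)$, it tends to zero. Hence $\nabla Y(F_*-I)\to0$ in $L^2$, and $\p\QQ Y\to0$ in $L^2$ by \eqref{QY}.

By \eqref{ubound}, the profile of $u$ has finite quadratic variation on $[0,\infty)$. It therefore converges in $L^2$ to a divergence-free limit $u^+$, which lies in $H^N$. Define the real free wave $Y^+$ by $(\p_t-i|\nabla|)Y^+=e^{-it|\nabla|}u^+$. Then $\p Y-\p Y^+\to0$ in $L^2$. By \eqref{back} and interpolation with the $H^N$ bound, \eqref{scatter} follows.

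\section{Proof of Theorem \ref{sharp}}\label{opt}
We use polar coordinates $(r,\theta)$, with unit vectors $e_r,e_\theta$.

\subsection{Trapping below the threshold}
Fix $\varphi\in C_c^\infty(-1,1)$ with $\varphi'(0)=-10$. For large $R$ put
\[
k(r)=r+R^{-1}\varphi(r-R),\qquad g=\frac kr\,e_r\otimes e_r+k'e_\theta\otimes e_\theta,\qquad F_*=g^{1/2}.
\]
The matrix $g$ is the cofactor matrix of a Hessian, so $F_*$ is a steady state with $p_*=0$. Moreover $\|F_*-I\|_{\cD^{N+1}}\lesssim R^{-1/2}+R^{\gamma-1+1/q}$, which tends to zero. We fix $R$ and allow constants to depend on it.

Let $\cL$ be the self-adjoint operator on divergence-free $L^2$ fields associated with the form $\mathfrak a(U,U')=\int g^{ij}\p_iU\cdot\overline{\p_jU'}$. Suppose that \eqref{stab} holds. Apply it with $X_0=\mathrm{id}$ and $v_0=\tau f$, and let $\tau\to0$. The terms $\PP D\pi=\PP J(Y,\pi)$ and $\dv Y$ are $O(\tau^2)$ in $L^\infty L^2$. So by \eqref{Yeq}, $\tau^{-1}\p_tY$ converges weakly to $\cos(t\sqrt\cL)f$. Hence, for all divergence-free $f$,
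\begin{equation}\label{linstr}
\|\cos(t\sqrt\cL)f\|_{L^4_tL^\infty}\lesssim\|f\|_{H^N}.
\end{equation}
We contradict this with quasimodes.

Consider fields $U=\nabla^\perp\psi$ with $\psi=\psi_0(r)e^{im\theta}$ and $m$ large. They satisfy
\[
|\psi|\le r|U|/m,\qquad(m-1)|U|\le|\p_\theta U|\le(m+1)|U|.
\]
Let $U$ minimize $\mathfrak a(U,U)$ subject to $\|U\|_{L^2}=1$ and $\psi_0\in H_0^2(R-2,R+2)$. Let $\kappa\sim m^2$ be the minimum. The coefficient of $|\p_\theta U|^2$ in $\mathfrak a$ is $k'/r^2$. At $r=R$ it equals $R^{-2}(1-10/R)$, which is less than $(R+2)^{-2}$. A fixed trial function $\psi_0$ concentrated near $R$ therefore gives $\kappa\le(1-c)(m-1)^2(R+2)^{-2}$ for large $m$. It follows that, pointwise on $\{1\le|r-R|\le2\}$, where $g=I$,
\[
|\nabla U|^2-\kappa|U|^2\ge c|\nabla U|^2.
\]

Test the Euler--Lagrange equation with $\nabla^\perp(\zeta^2\psi)$, where $\zeta(r)$ is smooth and vanishes for $|r-R|\le1$. We get
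\[
\int\zeta^2|\nabla U|^2\lesssim\int_{\operatorname{supp}\zeta}\big(|\nabla U||U|+\kappa|U||\psi|\big)\lesssim\frac1m\int_{\operatorname{supp}\zeta}|\nabla U|^2.
\]
Iterating with nested cutoffs shows that $U=O(m^{-\infty})$ in $H^1(\{|r-R|\ge\frac32\})$.

Let $\zeta_0\in C_c^\infty(R-2,R+2)$ equal $1$ for $|r-R|\le\frac32$, and put $\tilde U=\nabla^\perp(\zeta_0\psi)$. Given $U'=\nabla^\perp\psi'\in H^1(\R^2)$ in the same angular mode, test the equation with $\nabla^\perp(\zeta_0\psi')$. This gives
\[
\mathfrak a(\tilde U,U')-\kappa\jb{\tilde U,U'}=O(m^{-\infty})\|U'\|_{H^1}.
\]
For the other modes the left side vanishes. Hence $\|(\sqrt\cL-\sqrt\kappa)\tilde U\|_{L^2}=O(m^{-\infty})$.

Let $f$ be the Fourier truncation of $\tilde U$ to $|\xi|\le Cm$, with $C$ so large that $\jb{f,\tilde U}\ge\frac12$. Then $\|f\|_{H^N}\lesssim m^N$, while
\[
\|\cos(t\sqrt\cL)f\|_{L^\infty}\gtrsim|\jb{f,\cos(t\sqrt\cL)\tilde U}|\ge\tfrac12|\cos(t\sqrt\kappa)|-t\,O(m^{-\infty}).
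\]
Integrating over $0\le t\le m^{4N+4}$, we see that \eqref{linstr} would give $m^{N+1}\lesssim m^N$. This proves (a).

\subsection{Failure of scattering at the threshold}
For small $\tau>0$ put
\[
c(r)=1-\frac\tau{\jb r\log(1+\jb r)},\qquad F_0=c\,I+\frac{c'}r\,x^\perp\otimes x^\perp.
\]
Then $\nabla\cdot F_0^\top=0$ and $\det F_0=c(c+rc')$. For $q=\infty$ and $\gamma=1$ we have $\|G_0\|_{H^N}+\|d(G_0)\|_{\cD^{N+1}}\lesssim\tau$.

Consider the flow that rotates the circle of radius $r$ through an angle $\Theta(t,r)$. The radial component of the momentum equation depends only on $(t,r)$, and determines the pressure. The angular component is
\[
\p_t^2\Theta=r^{-3}\p_r(r^3c^2\p_r\Theta),
\]
which is a linear radial wave equation on $\R^4$. Take $\Theta(0)=0$, and take $\p_t\Theta(0)$ smooth, small, nonzero and compactly supported. We obtain a smooth global solution with $v=\p_t\Theta\,x^\perp$.

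By the spectral theorem, the time averages of $\|v(t)\|_{L^2}^2$ have a positive limit. By finite propagation speed, $v(t)$ is supported in $|x|\le R(t)$, where $R'=c(R)$. Since $\int^\infty(1-c)\,dr=\infty$, we have $t-R(t)\to\infty$.

Suppose that \eqref{scatter} holds for some area-preserving $X_0$ with $\nabla X_0-I\in H^N$. Since $|v|$ is radial, $|v(t)|\circ X_0-|\p_tY^+(t)|\to0$ in $L^2$. A dense set of free waves obeys $|\p_tY^+|\lesssim t^{-1/2}\jb{|y|-t}^{-1}$. So, uniformly for large $t$, the $L^2$ norm of $\p_tY^+$ is small on $\{||y|-t|>\ell\}$ when $\ell$ is large. It is also small on any union of rays of small angular measure.

The Poincar\'e and trace inequalities on $\{t/2<|y|<2t\}$ give vectors $z(t)$ with
\[
X_0(t\omega)-t\omega-z(t)\to0\quad\text{in }L^2(d\omega).
\]
Consider $y$ in the half-plane $\{y\cdot z(t)\ge0\}$ with $||y|-t|\le\ell$. Outside a set of directions of measure $o(1)$, we have $|X_0(y)|\ge t-1-C\ell>R(t)$, so $|v|\circ X_0$ vanishes at $y$. Consequently $|v|\circ X_0$ tends to zero in $L^2$ of this half-plane. It also tends to zero in $L^2$ of any fixed disc.

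Since $X_0^{-1}(x)=x+o(|x|)$, the images under $X_0$ of the half-plane and of a large disc cover a quadrant. As $|v|$ is radial, $\|v(t)\|_{L^2}\to0$. This contradiction proves (b).\qed

\section*{Appendix: Proof of Lemma \ref{factor}}
For $m\ge2$ we have $\|ff'\|_{\cD^m}\lesssim\|f\|_{H^m}\|f'\|_{\cD^m}$. Suppose that $\Phi(0)=0$ and $\|\nabla\Phi-I\|_{H^N}$ is small. Then $\Phi$ is bi-Lipschitz, and $\Phi^{-1}$ has the same properties. By the chain rule on each disc $B_n$, composition with $\Phi$ is bounded on $\cD^m$ for $m\le N+1$.

\emph{Step 1: removing the compatible part.} The columns of $F^\flat=I+\PP G_0$ are divergence free, so the rows of its adjugate are curl free. Define $\Phi$ by $\nabla\Phi=\operatorname{adj}F^\flat$ and $\Phi(0)=0$. Put
\[
\rho=(\det F^\flat)\circ\Phi^{-1},\qquad K=(\nabla\Phi\,F_0)\circ\Phi^{-1}=\rho I+(\nabla\Phi\,\QQ G_0)\circ\Phi^{-1}.
\]
Since $F^\flat=F_0-\QQ G_0$, we have $\|(\rho-1,K-I)\|_{\cD^N}\lesssim\epsilon_0$.

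\emph{Step 2: finding the equilibrium.} We look for $\Psi=\mathrm{id}+U$ with $U(0)=0$, and for $\tilde p$, such that
\[
\nabla\cdot\big(\rho^{-1}\nabla\Psi KK^\top-\tilde p\cof\nabla\Psi\big)=0,\qquad\det\nabla\Psi=\rho^{-1}.
\]
This is a Stokes system $\Delta U-\nabla\tilde p=\nabla\cdot f_1$, $\dv U=f_2$. Each term of $f_1,f_2$ either has a coefficient of size $O(\epsilon_0)$ in $\cD^N$, or is quadratic in $(\nabla U,\tilde p)$. The Stokes system expresses $(\nabla U,\tilde p)$ through Riesz operators applied to $(f_1,f_2)$. By Lemma \ref{Dlemma} and the contraction principle, there is a solution with $\|(\nabla U,\tilde p)\|_{\cD^N}\lesssim\epsilon_0$. Set
\[
X_0=(\Psi\circ\Phi)^{-1},\qquad F_*=(\nabla\Psi K)\circ\Psi^{-1},\qquad p_*=\tilde p\circ\Psi^{-1}.
\]
Then $\det\nabla X_0=1$, $\|\nabla X_0-I\|_{H^N}\lesssim\epsilon_0$ and $F_0\circ X_0=\nabla X_0F_*$. By the Piola identity, $\nabla\cdot(F_*F_*^\top)=\nabla p_*$. Also $G_*=F_*-I$ is $O(\epsilon_0)$ in $\cD^N$.

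\emph{Step 3: one more derivative.} Since $X_0$ preserves area, $\det F_*=(\det F_0)\circ X_0$ and $\nabla\cdot F_*^\top=(\nabla\cdot F_0^\top)\circ X_0$. By \eqref{small}, $\nabla\det F_*$ and $\nabla\cdot G_*^\top$ are therefore $O(\epsilon_0)$ in $\cD^N$. Moreover,
\[
\nabla\tr G_*=\nabla\det F_*-\nabla\det G_*,\qquad\nabla\cdot G_*-\nabla p_*=-\nabla\cdot G_*^\top-\nabla\cdot(G_*G_*^\top).
\]
The operator $(G,p)\mapsto(\nabla\tr G,\ \nabla\cdot G^\top,\ \nabla\cdot G-\nabla p)$ has an injective symbol. Indeed, $G^\top\xi=0$ and $\tr G=0$ force $G=c\,\xi^\perp\otimes\xi$, and then $G\xi=p\xi$ gives $c=p=0$.

Hence $\nabla G_*=f+\mathcal R(G_*\nabla G_*)$, where $\|f\|_{\cD^N}\lesssim\epsilon_0$ and $\mathcal R$ is a matrix of Riesz operators. As a linear equation for $\nabla G_*$, this is a contraction both on $\cD^N$ and on $L^2$. So $\|\nabla G_*\|_{\cD^N}\lesssim\epsilon_0$.\qed

\end{document}
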